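\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dga}{\dot\gamma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{A short proof of rigidity for Busemann convex Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Lytchak showed that the Finsler metrics of nonpositive curvature in the sense of Busemann
are exactly those preserved by the Levi-Civita connection of a nonpositively curved Riemannian metric.
We give a short self-contained proof, in which the connection is read off from one Taylor coefficient
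of the norm of a Jacobi field.
The same computation shows that locally concave Finsler spacetimes are Berwald,
answering a question of Beran, Er\"os, Ohta and Rott.
\end{abstract}

\maketitle

\section{Introduction}

Busemann \cite{Bus} expressed nonpositive curvature as a convexity property of the distance function.
His condition holds in strictly convex normed spaces, so it is a natural one to impose on Finsler manifolds.

\begin{defn}
A geodesic space $(X,d)$ is \emph{Busemann convex} if $d(\gamma_0(t),\gamma_1(t))$ is a convex function of $t$
whenever $\gamma_0,\gamma_1:[a,b]\to X$ are shortest paths of constant speed.
A space covered by the interiors of its Busemann convex subsets is called \emph{Busemann NPC}.
\end{defn}

We allow $d$ to be non-symmetric. Our Finsler metrics are smooth and strongly convex,
but need not be reversible or complete.

Krist\'aly, Varga and Kozma \cite{KVK} proved that Berwald metrics of nonpositive flag curvature are Busemann NPC.
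Krist\'aly and Kozma \cite{KK} obtained the converse within the Berwald class.
Ivanov and Lytchak then discovered that there are no examples outside this class.
We give a new proof of their result, which they stated in the following two forms.

\begin{theorem}[\cite{IL}] \label{thm:main}
For a Finsler manifold $(M,F)$, the Busemann NPC condition is equivalent to the existence of a Riemannian metric
on $M$ which has nonpositive sectional curvature and whose Levi-Civita parallel transport preserves~$F$.
\end{theorem}

\begin{theorem}[\cite{IL}] \label{thm:berwald}
The Busemann NPC Finsler manifolds are exactly the Berwald manifolds of nonpositive flag curvature.
\end{theorem}

\subsection*{The argument and earlier proofs}
The difficulty is to find a linear connection that preserves $F$.
Write the geodesic equation in a chart as $\ddot\gamma=-2G(\gamma,\dga)$.
Busemann's condition makes $F(J)$ convex for every Jacobi field $J$.
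Take $J(0)=w$ and $\dot J(0)=\lambda w$ along the geodesic with initial data $(p,v)$.
Since a norm is linear on rays, the second derivative of $F(J)$ at $0$ has no $\lambda^2$ term.
It is a nonnegative affine function of $\lambda\in\R$, so its slope vanishes. This says that
\[
 F_x(p,w)\,v=F_y(p,w)\,G_y(p,v)\,w .
\]
The left-hand side is linear in $v$. One differentiation in $v$ shows that the second derivatives $G_{yy}(p,v)$,
with $v$ frozen at any nonzero value, are the Christoffel symbols of a symmetric connection preserving $F$.
This is the whole rigidity argument; it is carried out in Section~\ref{sec:conn}.

The displayed identity is the coordinate form of \cite[Lemma~3.1]{IL}, which states that the linear parallel
transport along geodesics preserves $F$. In \cite{IL} that transport is constructed from osculating Riemannian metrics,
and the lemma is proved by one-sided estimates at a zero of a Jacobi field.
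The transport is then shown to preserve an auxiliary Riemannian metric, and a further variational computation
\cite[Proposition~4.1]{IL} identifies the geodesics of that metric with those of $F$.
We know of no other route in the literature; the discussion in \cite[\S5.1]{BEOR} follows the same one.
Our proof needs no osculating metrics, no linear parallel transport and no asymptotics at zeros of Jacobi fields,
and the variational computation is replaced by the single differentiation above.

The remaining ingredients are known. Passing from distances to the functions $F(J)$ and back is as in \cite{IL} and \cite{KVK}.
The Riemannian metric comes from Szab\'o's theorem \cite{Sz}, in the form given by Matveev and Troyanov \cite{MT}.
The curvature argument of Section~\ref{sec:curv} combines a symmetry of the Berwald curvature tensor
(see \cite[Lemma~5.15]{Oh}, used for the same purpose in \cite[\S3]{BEOR}) with the eigenvalue comparison of \cite[\S2.3]{IL}.
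We prove all of these, including the implication that \cite{IL} quotes from \cite{KVK}.
Only textbook Riemannian geometry and the basic facts recalled in Section~\ref{sec:prel} are assumed.

\subsection*{Beyond positive definiteness}
The auxiliary metric in \cite{IL} is obtained by averaging, which requires compact unit balls.
For this reason Beran, Er\"os, Ohta and Rott \cite{BEOR} left open whether locally concave Finsler spacetimes must be Berwald.
Our connection is found before any averaging takes place, and in Section~\ref{sec:lor} we deduce that they must.

\section{Preliminaries} \label{sec:prel}

Let $(M,F)$ be a Finsler manifold of dimension $n$, with distance $d_F$, and put $L=\frac12F^2$.
Away from the zero section $F$ is smooth and positive, and the fiberwise Hessian $h_w=d^2L_w$ is positive definite.
In a chart we write $F=F(x,y)$, where $x$ is the point and $y$ is the vector. Subscripts denote partial differentials.

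\subsection{Geodesics}
A \emph{geodesic} is a nonconstant solution of the Euler--Lagrange equations
\be \label{eq:EL}
 \sum_k L_{y^iy^k}\,\ddot\gamma^k=L_{x^i}-\sum_k L_{x^ky^i}\,\dga^k .
\ee
Solved for $\ddot\gamma$, they take the form $\ddot\gamma=-2G(\gamma,\dga)$, where $G(x,y)$ is smooth for $y\ne0$
and positively homogeneous of degree $2$ in $y$.

We use the following standard facts, see \cite{BCS}.
Geodesics have constant speed and short geodesics are shortest paths.
Nearby points are joined by shortest paths, and nonconstant shortest paths of constant speed are geodesics.
For a smooth path $c$ one has $d_F(c(0),c(s))/s\to F(\dot c(0))$ as $s\to0_+$.

\subsection{Connections preserving the norm}
A linear connection \emph{preserves} $F$ if its parallel transports do.
In a chart, a field $W$ along $c$ is parallel if $\dot W=-\Gamma_c(\dot c,W)$,
where the bilinear maps $\Gamma_p$ are given by the Christoffel symbols.
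Differentiating $F(c,W)$, we see that the connection preserves $F$ if and only if
\be \label{eq:pres}
 F_x(p,w)\,u=F_y(p,w)\,\Gamma_p(u,w)\qquad\text{for all $p$, $u$ and $w\ne0$.}
\ee

The \emph{Binet--Legendre metric} $g_F$ (see \cite{MT}) is the Riemannian metric whose dual quadratic form on $T_p^*M$ is
\[
 \xi\mapsto\frac{n+2}{\operatorname{vol}B_p}\int_{B_p}\xi(y)^2\,dy,\qquad B_p=\{y\in T_pM: F(y)\le1\}.
\]
Polar coordinates show that it is smooth.
The formula does not depend on the choice of Lebesgue measure on $T_pM$,
so a linear isomorphism $T_pM\to T_qM$ that preserves $F$ also preserves $g_F$.

For the next lemma, compare \cite[\S5]{SLK} and \cite[Theorem~8.2]{MT}.

\begin{lem} \label{lem:conn}
A symmetric connection preserves $F$ if and only if it has the same nonconstant parametrized geodesics as $F$.
In this case it is the Levi-Civita connection of $g_F$.
\end{lem}

\begin{proof}
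Fix $p$ and choose coordinates in which $\Gamma_p=0$. Condition \eqref{eq:pres} at $p$ becomes $L_x(p,\cdot)=0$.
The two geodesic equations agree at $p$ if and only if $G(p,\cdot)=0$, which by \eqref{eq:EL} means that
\be \label{eq:G0}
 L_{x^i}(p,y)=\sum_k y^kL_{x^ky^i}(p,y)\qquad\text{for all $i$ and $y\ne0$.}
\ee
If $L_x(p,\cdot)=0$, both sides of \eqref{eq:G0} vanish.
Conversely, let $G(p,\cdot)=0$. Constancy of speed along geodesics gives $\sum_k y^kL_{x^k}(p,y)=0$.
The $y^i$-derivative of this identity says that the two sides of \eqref{eq:G0} have sum zero. Hence $L_x(p,\cdot)=0$.

Finally, a connection that preserves $F$ preserves $g_F$, and the only symmetric connection with this property is the Levi-Civita one.
\end{proof}

The metric $F$ is \emph{Berwald} if its geodesics are those of a symmetric connection.
Let $R$ be the curvature tensor of this connection, with the sign for which the Jacobi equation is $J''=-R(J,\dga)\dga$.
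The \emph{flag curvature} of the plane spanned by $v$ and $w$, with pole $w$, is then
\[
 \frac{h_w(R(v,w)w,v)}{h_w(v,v)\,h_w(w,w)-h_w(v,w)^2}\,.
\]
We do not need the flag curvature of non-Berwald metrics.

\subsection{Jacobi fields}
A \emph{Jacobi field} is the variation field $J=\partial_s|_{s=0}\gamma_s$ of a smooth family of geodesics.
Call $F$ \emph{Jacobi convex} if $t\mapsto F(J(t))$ is convex for every Jacobi field $J$.

\begin{lem} \label{lem:jac}
If $F$ is Busemann NPC, then it is Jacobi convex.
The converse holds if $F$ has the same geodesics as a Riemannian metric $g$.
\end{lem}

\begin{proof}
Let $F$ be Busemann NPC and $J=\partial_s|_{s=0}\gamma_s$.
On a short interval of $t$ and for small $s>0$, the functions $d_F(\gamma_0(t),\gamma_s(t))/s$ are convex.
They converge to $F(J(t))$ as $s\to0_+$. So $F(J)$ is locally convex, hence convex.

For the converse, fix $p$ and a small convex $g$-ball $B$ centered at $p$.
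Any two points of $B$ are joined within $B$ by a unique, possibly constant, $g$-geodesic.
We call it a segment; it depends smoothly on its endpoints.
Let $U$ be a much smaller concentric ball, also convex.
Since $F$ and $g$ are comparable near $p$, the $F$-shortest paths between points of $U$ exist and stay in $B$.
With constant speed they are $g$-geodesics, so they are precisely the segments in $U$.

Take two segments $\gamma_0,\gamma_1:[a,b]\to U$. Let $\alpha,\beta:[0,1]\to U$ be the segments from
$\gamma_0(a)$ to $\gamma_1(a)$ and from $\gamma_0(b)$ to $\gamma_1(b)$.
Let $\gamma_s:[a,b]\to U$ be the segment from $\alpha(s)$ to $\beta(s)$, and put $J_s=\partial_s\gamma_s$.
Each function $F(J_s(t))$ is convex in $t$. This is the hypothesis unless $\gamma_s$ is constant,
and in that case $J_s$ is an affine path in one tangent space. Therefore
\[
 \ell(t)=\int_0^1F(J_s(t))\,ds
\]
is convex. As the length of the path $s\mapsto\gamma_s(t)$, it is at least $d_F(\gamma_0(t),\gamma_1(t))$,
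with equality for $t=a$ and $t=b$. Thus the graph of $d_F(\gamma_0,\gamma_1)$ lies below its chord over $[a,b]$.
The same applies to every subinterval, so $U$ is Busemann convex.
\end{proof}

\section{A connection from Busemann convexity} \label{sec:conn}

The rigidity is contained in the following statement.

\begin{prop} \label{prop:conn}
If $F$ is Jacobi convex, then it is preserved by the Levi-Civita connection of $g_F$.
\end{prop}

\begin{proof}
We work in a chart. Fix a point $p$, nonzero vectors $v,w\in\R^n$ and a number $\lambda\in\R$.
The geodesic with initial position $p+sw$ and initial velocity $v+s\lambda w$ is
\[
 \gamma_s(t)=p+sw+t(v+s\lambda w)-t^2\,G(p+sw,\,v+s\lambda w)+t^3r(s,t),
\]
where $r$ is smooth near $(0,0)$. The corresponding Jacobi field along $\gamma=\gamma_0$ is
\[
 J(t)=(1+\lambda t)\,w-t^2z+O(t^3),\qquad z=G_x(p,v)\,w+\lambda\,G_y(p,v)\,w .
\]
By the homogeneity of $F$,
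\[
 F(\gamma(t),J(t))=(1+\lambda t)\,F(\gamma(t),w)-t^2\,F_y(p,w)\,z+O(t^3).
\]
The function $F(\gamma(t),w)=F(p,w)+t\,F_x(p,w)\,v+O(t^2)$ does not involve $\lambda$.
So the coefficient of $t^2$ in $F(\gamma(t),J(t))$ is
\be \label{eq:coef}
 C+\lambda\,\bigl(F_x(p,w)\,v-F_y(p,w)\,G_y(p,v)\,w\bigr),
\ee
with $C$ independent of $\lambda$. By convexity, \eqref{eq:coef} is nonnegative for every real $\lambda$. Hence
\be \label{eq:key}
 F_x(p,w)\,v=F_y(p,w)\,G_y(p,v)\,w\qquad\text{for all $p$ and all $v,w\ne0$.}
\ee

Choose any nonzero $e\in\R^n$ and differentiate \eqref{eq:key} with respect to $v$, at $v=e$ and in a direction $u$:
\be \label{eq:diff}
 F_x(p,w)\,u=F_y(p,w)\,G_{yy}(p,e)(u,w).
\ee
The bilinear maps $\Gamma_p=G_{yy}(p,e)$ are smooth in $p$ and, being second derivatives, symmetric.
They define a symmetric connection on the domain of the chart, and \eqref{eq:diff} is exactly condition \eqref{eq:pres} for it.
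So this connection preserves $F$. By Lemma~\ref{lem:conn} it is the Levi-Civita connection of $g_F$ on this domain.
As the chart was arbitrary, the proposition follows.
\end{proof}

\section{Curvature and Jacobi convexity} \label{sec:curv}

Once the connection is known, the three curvature conditions are compared by linear algebra in one tangent space.

\begin{prop} \label{prop:curv}
Let the Levi-Civita connection of a Riemannian metric $g$ preserve $F$. Then the following are equivalent:
\begin{enumerate}
\item $F$ is Jacobi convex;
\item $F$ has nonpositive flag curvature;
\item $g$ has nonpositive sectional curvature.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:conn}, $F$ is Berwald and has the same geodesics and Jacobi fields as $g$.
Let $R$ be the curvature tensor of $g$, and fix a nonzero $w\in T_pM$.
Parallel transport around the coordinate parallelogram at $p$ with sides $\varepsilon a,\varepsilon b$
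equals $\mathrm{id}\pm\varepsilon^2R(a,b)+o(\varepsilon^2)$. It preserves $L$, so
\be \label{eq:hol}
 dL_w(R(a,b)w)=0\qquad\text{for all }a,b\in T_pM .
\ee
Differentiate this with respect to $w$ in a direction $v$, and then put $a=u$, $b=w$. We obtain
\be \label{eq:swap}
 h_w(R(u,w)w,v)=dL_w(R(w,u)v).
\ee
The right-hand side is symmetric in $u$ and $v$, by \eqref{eq:hol} and the Bianchi identity $R(w,u)v-R(w,v)u=-R(u,v)w$.
Thus the operator $R(\cdot,w)w$ is self-adjoint for $h_w$ as well as for $g$.
Conditions (2) and (3) therefore say the same thing: for every $w\ne0$, all eigenvalues of this operator are nonpositive.

Now let $J$ be a Jacobi field along $\gamma$. In a parallel frame along $\gamma$, the norm $F$ does not depend on $t$.
At a time when $w=J(t)\ne0$, put $v=\dga(t)$. The Jacobi equation, the relation $dL_w=F(w)\,dF_w$ and \eqref{eq:swap} give
\begin{align*}
 F(J)''&=d^2F_w(J',J')-dF_w(R(w,v)v)\\
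 &=d^2F_w(J',J')-\frac{h_w(R(v,w)w,v)}{F(w)}\,.
\end{align*}
For arbitrary nonzero $v,w$ we may choose $J$ with $J'(t)=0$, so (1) implies (2).
Conversely, assume (2). Since $d^2F_w\ge0$, the function $F(J)$ is convex on every interval where it is positive.
A continuous nonnegative function with this property is convex, because it is positive wherever it exceeds one of its chords.
This proves (1).
\end{proof}

\section{Proof of the theorems} \label{sec:proof}

Let $F$ be Busemann NPC. It is Jacobi convex by Lemma~\ref{lem:jac}.
By Proposition~\ref{prop:conn} it is preserved by the Levi-Civita connection of $g_F$,
and by Proposition~\ref{prop:curv} the sectional curvature of $g_F$ is nonpositive.

Conversely, let $F$ be preserved by the Levi-Civita connection of a nonpositively curved Riemannian metric $g$.
Then $F$ is Jacobi convex by Proposition~\ref{prop:curv}, and it has the same geodesics as $g$ by Lemma~\ref{lem:conn}.
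By Lemma~\ref{lem:jac} it is Busemann NPC. This proves Theorem~\ref{thm:main}.

By Lemma~\ref{lem:conn}, $F$ is Berwald if and only if it is preserved by the Levi-Civita connection of some Riemannian metric.
For any such metric, conditions (2) and (3) of Proposition~\ref{prop:curv} are equivalent.
So Theorem~\ref{thm:berwald} follows from Theorem~\ref{thm:main}. \qed

\section{Finsler spacetimes} \label{sec:lor}

This section is a by-product and is not used above. We follow the conventions of \cite{BEOR}.
A \emph{Finsler spacetime} is a time-oriented manifold with a function $L:TM\to\R$ that is positively homogeneous of degree $2$,
is smooth away from the zero section, and has fiberwise Hessian of signature $(-,+,\dots,+)$ there.
Future-directed timelike vectors form open cones $\Omega_p\subset T_pM$, on which we put $F=\sqrt{-2L}$.
Geodesics and $G$ are defined by \eqref{eq:EL}.

The spacetime is \emph{Berwald} if $G(p,\cdot)$ is quadratic on all of $T_pM$ for every $p$.
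This is equivalent to the definition in \cite{BEOR} by the Chern connection,
whose coefficients differ from $G_{yy}$ by a contraction of $G_{yyy}$.

\emph{Local concavity} \cite[Definition~3.1]{BEOR} is Busemann's condition with the distance replaced by the time separation
and the inequality reversed. It is imposed on pairs of geodesics of any causal type whose corresponding endpoints
are chronologically ordered or equal. We need only one consequence of it, the counterpart of the first half of Lemma~\ref{lem:jac}:
the function $F(J)$ is concave for every future-directed timelike Jacobi field $J$ along any short geodesic \cite[Lemma~3.7]{BEOR}.

\begin{prop} \label{prop:lor}
Every locally concave Finsler spacetime is Berwald.
\end{prop}

\begin{proof}
Repeat the proof of Proposition~\ref{prop:conn} with $v\ne0$ arbitrary and $w\in\Omega_p$.
The field $J$ is future-directed timelike for small $|t|$, and \eqref{eq:coef} is now nonpositive for all $\lambda$.
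Its slope again vanishes. So for every $e\ne0$, the symmetric connection $\Gamma=G_{yy}(\cdot,e)$
satisfies \eqref{eq:pres} for all $w\in\Omega_p$.

In coordinates where this connection vanishes at $p$, we get $L_x(p,\cdot)=0$ on the open set $\Omega_p$,
and then $G(p,\cdot)=0$ on $\Omega_p$ by \eqref{eq:EL}. In the original chart this reads
\[
 2G(p,w)=G_{yy}(p,e)(w,w)\qquad\text{for all }w\in\Omega_p .
\]
A quadratic map is determined by its values on an open set, so $G_{yy}(p,e)$ is independent of $e\ne0$.
By homogeneity $2G(p,e)=G_{yy}(p,e)(e,e)$, and hence $G(p,\cdot)$ is quadratic.
\end{proof}

\begin{rem}
By \cite[Theorem~1.1]{BEOR}, a Berwald spacetime is locally concave if and only if its flag curvature is nonnegative in timelike directions.
Proposition~\ref{prop:lor} turns this into the Lorentzian analogue of Theorem~\ref{thm:berwald}.
If concavity is assumed for timelike geodesics only, the same proof with $v,e\in\Omega_p$ shows that $G(p,\cdot)$ is quadratic on $\Omega_p$.
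\end{rem}

\end{document}
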